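\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sla}[1]{#1\!\!\!/}
\begin{document}

\title{Single Leptoquark Production and Identification at the\\
Kinematic Limit of Lepton Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A leptoquark with a mass close to the collider energy is produced
almost at rest, together with a soft quark and, in $e^+e^-$ or
$\mu^+\mu^-$ collisions, a soft spectator lepton. We show that the
amplitude in this region factorizes like that for $B\to\gamma\ell\nu$,
and we resum the QCD corrections at next-to-leading logarithmic
accuracy for real and virtual photons. If the spectator is detected,
$\gamma$--$Z$ interference multiplies its spectrum at large momentum
transfer by a factor between 0.11 and 8.5. The interference is
constructive for fermion number 0 and destructive for fermion number 2.
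Together with the spin it fixes the Buchm\"uller--R\"uckl--Wyler type,
up to four twofold ambiguities that arise when only singlet quarks
couple. Neither polarized beams, nor the size of the Yukawa coupling,
nor parton distributions are needed.
\end{abstract}

\section{Introduction}

Leptoquarks (LQs) are colour triplet bosons that turn a lepton into a
quark, and they are common in theories that unify the two.
Buchm\"uller, R\"uckl and Wyler (BRW) \cite{brw} listed ten types. The
scalars $S_1,\tilde S_1,S_3$ and vectors $V_2,\tilde V_2$ have fermion
number $F=2$. The scalars $R_2,\tilde R_2$ and vectors
$U_1,\tilde U_1,U_3$ have $F=0$. LHC searches now reach masses of
several TeV for large couplings \cite{cms}, so a LQ found at a future
lepton collider may well lie near the end of its energy range.

Doncheski and Godfrey \cite{dg} showed that the quark content of the
photon allows single production at masses $M$ close to $\sqrt s$, and
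that a polarized $e\gamma$ collider can identify the LQ. Their rates
are of leading order. Their asymmetries rely on asymptotic polarized
parton distributions, and separate types of equal spin and chirality up
to about three quarters of the kinematic limit. Born cross sections
with a regulating quark mass are given in Refs.~\cite{bln,cuy}. Angular
distributions and radiation zeros reveal the LQ charge away from
threshold \cite{cuy,zeros}. Recent muon collider studies use the
effective photon approximation \cite{asadi} or evolved parton
distributions of the muon \cite{azatov,han}, and sum over the spectator
lepton.

Near the kinematic limit the quark left behind by the photon is soft,
and QCD corrections contain double logarithms of $1-M^2/s$ that neither
these treatments nor the one-loop corrections \cite{nlo} sum. Soft
quark logarithms in deep inelastic scattering are known in the form of
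leading towers \cite{vogt}, and have recently been resummed from
operator factorization at leading logarithmic accuracy \cite{bss}. In
this paper we resum them for single LQ production at next-to-leading
logarithmic (NLL) accuracy.

We then turn to identification. The interference of photon and $Z$
exchange is a known part of the parton content of a lepton \cite{zg}.
We show that at the kinematic limit a helicity selection rule turns it
into a measurement of the LQ type with unpolarized beams. The resummed
cross section supplies the reference spectrum against which it is
measured. To our knowledge both results are new.

\section{Leptoquark Production}

Let the LQ have spin $J$ and a coupling $\lambda$ to a lepton and a
quark of definite chiralities. We write $q$ for the absorbed parton,
which is a quark for $F=2$ and an antiquark for $F=0$. The parton cross
section is $(J+1)\pi\lambda^2\delta(\hat s-M^2)$ when the helicities of
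$\ell^-$ and $q$ are equal ($J=0$) or opposite ($J=1$), and zero
otherwise. We define
\begin{equation}
\sigma_0=\frac{(J+1)\pi\lambda^2}{s},\qquad x=\frac{M^2}{s},\qquad
E=\sqrt s-M\simeq\tfrac12M(1-x),
\end{equation}
and work at leading power in $1-x$, at lowest order in the electroweak
and Yukawa couplings, and with a LQ width small compared with $E$.

The photon has momentum $k\simeq Mn/2$, with $n=(1,0,0,1)$, and
virtuality $P^2=-k^2\lesssim ME$. The remnant $\bar q$ has momentum $r$
and mass $m\lesssim E$. Put $\omega=n\cdot r$,
$\bar\omega=2r^0-\omega$ and $p^2=M\omega$. The graph with the photon
on the quark line has the denominator $p^2+P^2\lesssim ME$. The other
graphs have denominators of order $M^2$ and are suppressed by $E/M$.
For a photon of helicity $h$ the numerator of the leading graph is
\begin{equation}
\sla k\,\sla\epsilon_h v(r)=u_h(k)\,[\bar u_h(k)\sla\epsilon_h v(r)],
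\qquad \sum_{\rm spins}|\bar u_h\sla\epsilon_h v|^2=2p^2 .
\label{spinor}
\end{equation}
The absorbed parton therefore inherits the helicity of the photon. The
phase space of the remnant is $d\omega\,d\bar\omega/16\pi^2$ with
$\omega\bar\omega>m^2$. For the allowed beam helicities we obtain
$\sigma=\sigma_0Q_q^2\Phi$, where at Born level
\begin{equation}
\Phi=a\int\frac{d\omega}{\omega}\frac{d\bar\omega}{M}\,\zeta^2\,
\delta\Big(1-x-\frac{\omega+\bar\omega}{M}\Big),\qquad
a=\frac{3\alpha}{2\pi},\qquad \zeta=\frac{p^2}{p^2+P^2}.
\label{born}
\end{equation}
For $P=0$ and $m\ll E$ this is $a\ln[M^2(1-x)^2/m^2]$, in agreement
with the $x\to1$ limit of Ref.~\cite{cuy}. We take moments at fixed
$M$, with $x^{N-1}\simeq e^{-N(1-x)}$ for large $N$, and denote them by
a tilde:
\begin{equation}
\tilde\Phi_{\rm Born}=\frac aN\int_0^\infty\frac{dp^2}{p^2}\,\zeta^2
\exp\Big(-\frac{Np^2}{M^2}-\frac{Nm^2}{p^2}\Big).
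\label{bornN}
\end{equation}

In $\ell^+\ell^-$ collisions the photon comes from the $\ell^+$, which
is left with a soft momentum $l$, so that $P^2=M\,n\cdot l$. Graphs
without the pole in $P^2$ are again suppressed by $E/M$. The component
of the lepton current along $n$ can be traded for $l/M$ by current
conservation, so only transverse photons contribute.
Eq.~(\ref{spinor}) then applies to the lepton vertex too, and
\emph{the helicity of the $\ell^+$ beam equals that of the absorbed
parton}. Both vertices thus involve fields of definite chirality, and
$Z$ exchange multiplies the amplitude by $1+\rho y$, where
\begin{equation}
y=\frac{P^2}{P^2+M_Z^2},\qquad
\rho=\frac{r_\ell\,r_q}{s_W^2c_W^2},\qquad
r_f=\frac{T_3^f}{Q_f}-s_W^2 .
\label{rho}
\end{equation}
Here $r_\ell$ refers to the field of the spectator lepton. The
spectator integral has the form of Eq.~(\ref{born}) with
$a\zeta^2\to\alpha/2\pi$, and its energy adds to that of the remnant.
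Averaging over beam helicities and adding the charge conjugate process,
we find
\begin{equation}
\frac{d\sigma}{d\ln P^2}=\frac{\sigma_0}{2}\,Q_q^2\,(1+\rho y)^2\,
\Psi(x,P^2),\qquad
\tilde\Psi=\frac{\alpha}{2\pi N}\,
e^{-NP^2/M^2-Nm_\ell^2/P^2}\,\tilde\Phi(N,P^2).
\label{tag}
\end{equation}

To include QCD we note that this process is the time reverse of
$B\to\gamma\ell\nu$, with the LQ in place of the $b$ quark. For that
decay it has been shown to all orders that the leading power amplitude
is a hard coefficient times the convolution of a jet function with a
light-ray operator of soft fields \cite{bfac}. The same form holds for
a photon virtuality of order $ME$ \cite{bvirt}. The matching is done on
operators, before any matrix element is taken, and below the hard scale
the heavy particle is a Wilson line whatever its spin. The amplitude
for a state $X$ of the LQ and soft partons is therefore
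\begin{align}
{\cal A}_X&\propto C(M,\mu)\int_0^\infty\frac{d\omega}{\omega}\,
{\cal J}(M\omega,P^2,\mu)\,\phi_X(\omega,\mu),\label{amp}\\
\phi_X&=\int\frac{d\tau}{2\pi}\,e^{-i\omega\tau}
\langle X|h_v^\dagger(0)\,[0,\tau n]\,\sla n\sla\epsilon_h\,
q_s(\tau n)|0\rangle .\nonumber
\end{align}
Here $h_v$ is a static colour triplet, $q_s$ is the soft quark field
and $[0,\tau n]$ is a straight Wilson line. At tree level $C=1$ and
${\cal J}=\zeta$. The quark propagator is spacelike, as in the decay,
so $\cal J$ is the same real function. Squaring and summing over $X$
gives
\begin{equation}
\tilde\Phi=\frac aN\,|C(M,\mu)|^2\!\int\frac{dp^2}{p^2}
\frac{dp'^2}{p'^2}\,{\cal J}(p^2,P^2,\mu){\cal J}(p'^2,P^2,\mu)\,
\Sigma\Big(\frac{p^2}{M},\frac{p'^2}{M},\frac NM,m,\mu\Big).
\label{fact}
\end{equation}
The function $\Sigma$ is proportional to
$\sum_Xe^{-2NE_X/M}\phi_X(\omega)\phi_X^*(\omega')$, with $E_X$ the
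energy above $M$. Its lowest order value is
$\delta(\ln p^2/p'^2)$ times the exponential in Eq.~(\ref{bornN}).

The Dirac structure in Eq.~(\ref{amp}) is that of Eq.~(\ref{spinor}),
so the helicity rule holds to all orders in $\alpha_s$. The forbidden
helicities enter the rate at relative order $(1-x)^2$, up to
logarithms. For massless quarks $\cal J$ and $\Sigma$ do not depend on
flavour, on chirality, or on whether $q$ is a quark or an antiquark.
Eq.~(\ref{tag}) thus keeps its form, with the LQ type entering $\Psi$
only through the constant $|C|^2$. The exception is graphs in which the
photon or $Z$ couples to a closed quark loop, and these begin at
relative order $\alpha_s^2$.

The main background is nonresonant $\ell q\to\ell q$ scattering, which
was estimated in Ref.~\cite{dg} and has no peak in the lepton--jet
mass. We do not reexamine it here.

\section{Leptoquark Discovery Limits}

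For $m=P=0$ the integral in Eq.~(\ref{fact}) diverges at small $p^2$,
and for small $m$ and $P$ it contains large logarithms. We avoid this
region by differentiating with respect to the LQ mass, in the spirit of
physical evolution kernels \cite{catani,grv}. Define
\begin{equation}
\bar N=Ne^{\gamma_E},\qquad L=\ln\bar N,\qquad \mu_s=M/\bar N .
\end{equation}
At large $N$ the coefficient function for $\ell q\to{\rm LQ}+X$ is
$|C|^2{\cal S}$, with the same $C$ as above and a Wilson line soft
function ${\cal S}$ that equals $1+O(\alpha_s)$ at $\mu=\mu_s$
\cite{thr}. We introduce
\begin{equation}
\bar f=\frac{\tilde\Phi}{|C|^2{\cal S}},\qquad
{\cal K}=\frac{\partial\bar f}{\partial\ln M^2}\bigg|_{N,m,P,\mu}.
\end{equation}
Since $\tilde\Phi$ does not depend on $\mu$, both $\bar f$ and $\cal K$
evolve in $\ln\mu^2$ with the diagonal quark anomalous dimension
\begin{equation}
\gamma_N=-AL+B,\qquad A=\frac{C_F\alpha_s}{\pi}+O(\alpha_s^2),\qquad
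B=\frac{3C_F\alpha_s}{4\pi}+O(\alpha_s^2),
\end{equation}
where $A$ is the cusp anomalous dimension. For $m,P\to0$, collinear
factorization gives $\bar f=\tilde f+\tilde c$. Here $\tilde f$ is the
$\overline{\rm MS}$ quark distribution of the photon divided by
$Q_q^2$, and $\tilde c$ is the direct term divided by $|C|^2{\cal S}$.
Other parton channels are suppressed by powers of $N$. As $\tilde f$
does not depend on $M$, the kernel $\cal K$ is infrared finite and
contains no information on the hadronic structure of the photon.

The remaining evolution equations are known from $B$ decays
\cite{bfac,ln,br}. Up to two-loop terms without a large logarithm they
are
\begin{align}
\frac{d\ln C}{d\ln\mu}&=A\ln\frac M\mu-\frac{5C_F\alpha_s}{4\pi},
\label{rgC}\\
\frac{d{\cal J}}{d\ln\mu}&=-A\Big[\ln\frac{p^2}{\mu^2}
-\psi(1+\xi)-\psi(1-\xi)-2\gamma_E\Big]{\cal J}
\quad\mbox{for }{\cal J}\propto(p^2)^\xi .\label{rgJ}
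\end{align}
Eq.~(\ref{rgJ}) follows from the $\mu$ independence of Eq.~(\ref{amp})
and so holds for any $P^2$. For a mass $M$ let $\nu=M/\bar N$ and
$\mu_j^2=\bar N\nu^2$. Evolution from $\mu_j$ down to $\nu$ multiplies
$(p^2)^\xi$ by \cite{ln}
\begin{gather}
e^{W-2\gamma_E\eta}\Big(\frac{p^2}{\mu_j^2}\Big)^{\eta}
\frac{\Gamma(1-\xi-\eta)\Gamma(1+\xi)}{\Gamma(1+\xi+\eta)\Gamma(1-\xi)},
\label{evol}\\
\eta(\nu)=\int_\nu^{\mu_j}\frac{d\mu}{\mu}A,\qquad
W(\nu)=\int_\nu^{\mu_j}\frac{d\mu}{\mu}A\ln\frac{\mu_j^2}{\mu^2}.
\nonumber
\end{gather}
In perturbative applications $\eta\ll1$. We write the initial condition
as
$\zeta=\int\frac{d\xi}{2\pi i}\Gamma(\xi)\Gamma(1-\xi)(p^2/P^2)^\xi$
with $0<{\rm Re}\,\xi<1-\eta$, apply Eq.~(\ref{evol}), and sum the
poles at $\xi=1-\eta,2-\eta,\dots$. After a Pfaff transformation the
result is
\begin{gather}
{\cal J}(p^2,P^2,\nu)=e^{W-2\gamma_E\eta}(p^2/\mu_j^2)^\eta\,
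G_\eta(\zeta),\\
G_\eta(\zeta)=\Gamma(1-\eta)\Gamma(2-\eta)\,\zeta^{1-\eta}\,
{}_2F_1(\eta,1-\eta;2;\zeta).\nonumber
\end{gather}
For a real photon $G_\eta(1)=\Gamma(1-\eta)/\Gamma(1+\eta)$.

At fixed $p^2$ and $p'^2$ the derivative with respect to $\ln M^2$ acts
only on $\Sigma/{\cal S}$. At lowest order it brings down the factor
$u=Np^2/M^2$, which removes the divergence. Using
$p^2/\mu_j^2=ue^{\gamma_E}$ we obtain, at $\mu=\nu$,
\begin{gather}
{\cal K}=\frac aN\,e^{2W(\nu)}g(\nu),\qquad
g(\nu)=e^{-2\gamma_E\eta}\int_0^\infty du\,u^{2\eta}\,
e^{-u-z^2/4u}\,G_\eta^2\Big(\frac{u}{u+d}\Big),\label{kernel}\\
z=\frac{2Nm}{\bar N\nu},\qquad d=\frac{NP^2}{\bar N^2\nu^2}.\nonumber
\end{gather}
For a real photon the integral is elementary:
\begin{equation}
g=e^{-2\gamma_E\eta}\,\frac{\Gamma^2(1-\eta)}{\Gamma^2(1+\eta)}\,
2\Big(\frac z2\Big)^{1+2\eta}K_{1+2\eta}(z)
\;\xrightarrow{\;m\to0\;}\;
e^{-2\gamma_E\eta}\,\frac{\Gamma^2(1-\eta)\Gamma(1+2\eta)}
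{\Gamma^2(1+\eta)} .
\label{greal}
\end{equation}

We must check that higher orders do not bring back logarithms of $m$ or
$P$. At $\mu=\nu$ the soft factor depends on $p^2$, $p'^2$, $N$ and $m$
only through $u$, $u'$ and $z$. Apart from $e^W$, the evolved jet
function depends on $L$ only through $\alpha_sL$. For $z>0$ or $d>0$
the full kernel therefore has the form
\begin{equation}
{\cal K}=\frac aN\,e^{2W}\sum_{i\ge0}\alpha_s^i(\nu)\,
g_i(\alpha_sL,z,d),
\end{equation}
with $g_0$ given by Eq.~(\ref{kernel}). The coefficient of
$\alpha_s^{i+j}L^j$ in $e^{-2W}{\cal K}$ is the $j$th Taylor
coefficient of $g_i$. Since $\cal K$ is infrared finite order by order,
each of these has a limit as $z,d\to0$. The corrections to
Eq.~(\ref{kernel}) are thus of relative order $\alpha_s$ at fixed
$\alpha_sL$.

There is an independent test at two loops. Evolving Eq.~(\ref{kernel})
to $\mu=M$ for $m=P=0$, and using $g=1+O(\eta^2)$, gives
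\begin{equation}
\frac Na{\cal K}=1+\tfrac12AL^2+2L\gamma_N+\dots
=1+\frac{C_F\alpha_s}{2\pi}\big(-3L^2+3L+{\rm const}\big)+\dots
\label{check}
\end{equation}
On the other hand, the evolution equations for $\bar f$ and $\tilde f$
imply ${\cal K}=\tilde P_{q\gamma}-\gamma_N\tilde c$ to this order. As
$x\to1$ the two-loop splitting function \cite{grv}, divided by $Q_q^2$,
tends to $a[1+(C_F\alpha_s/2\pi)(\ln^2(1-x)+{\rm const})]$. Subtracting
$a\ln(M^2/m^2)$ from the Born result gives $\tilde c=-2aL/N$. The
logarithms are then $L^2+2L(-2L+\frac32)$, in agreement with
Eq.~(\ref{check}).

We now integrate $\cal K$ over the mass from $\bar N\nu_0$ to $M$, with
$\nu_0$ of order 1 GeV, evolving each contribution from its own scale
$\nu$ to $\mu_s$. The definition of $W$ gives
$d(2W)/d\ln\nu^2=2\eta-AL$, and the term $AL$ cancels against that in
$\gamma_N$. Multiplying by $|C(M,\mu_s)|^2$ from Eq.~(\ref{rgC}), we
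arrive at
\begin{equation}
\tilde\Phi(N,P^2)=\frac aN\,e^{\cal E}
\int_{\nu_0^2}^{\mu_s^2}\frac{d\nu^2}{\nu^2}\,g(\nu)
\exp\Big[-\int_{\nu^2}^{\mu_s^2}\frac{d\mu^2}{\mu^2}\,
\big(2\eta(\mu)-B(\mu)\big)\Big]+\tilde\Phi_{\rm rem},
\label{main}
\end{equation}
where $\lambda$ is normalized at $M$ and
\begin{equation}
{\cal E}=2\ln\frac{C(M,\mu_s)}{C(M,M)}+2W(\mu_s)
=-2\int_{\mu_s}^M\frac{d\mu}{\mu}\Big[A\min\Big(\ln\frac M\mu,
\ln\frac\mu{\mu_s}\Big)-\frac{5C_F\alpha_s}{4\pi}\Big].
\end{equation}
With $A$ and the running of $\alpha_s$ taken at two loops,
Eq.~(\ref{main}) has NLL accuracy. It gives the $e\gamma$ cross section
directly and the $\ell^+\ell^-$ cross section through Eq.~(\ref{tag}).

The remainder is the evolved boundary value of $\bar f$. By
Eq.~(\ref{fact}) it is exponentially small for $m\gg\nu_0$ and
suppressed by a power for $P^2\gg N\nu_0^2$. In these two cases no
hadronic input is needed, as is familiar for virtual photons \cite{uw}.
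For a real photon and a light quark the remainder is positive and is
fixed by one function of $N$ that does not depend on $M$.

In the last case Eq.~(\ref{main}) has a simple asymptotic form. Its
integral $I$ obeys $I'=g-\Delta I$, where $\Delta=2\eta-B$ and the
prime is $d/d\ln\mu_s^2$. Put $b=\beta_0\alpha_s/4\pi$ and
$k=4C_F/\beta_0$. The function $g/(\Delta+b)$ solves this equation up
to the relative error
\[
\frac{(\ln g)'}{\Delta+b}-\frac{\Delta'+b\Delta+b'+b^2}{(\Delta+b)^2}.
\]
With one-loop running $b'=-b^2$, $B'=-bB$ and $2\eta=k\ln(1+bL)$, so
that $0\le\Delta'+b\Delta\le2b\eta^2/k$. Also $\Delta+b>2\eta$ and
$(\ln g)'=O(b\eta)$. The error is therefore $O(\alpha_s)$, and higher
order running adds terms of the same size. Hence
\begin{equation}
\tilde\Phi\simeq\frac aN\,\frac{e^{\cal E}g}{2\eta-B+b}
\bigg|_{\mu_s},
\label{asym}
\end{equation}
up to a homogeneous term whose relative size falls as
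$\alpha_s(\mu_s)^{1+k(L-3/4)}$. This replaces Witten's pointlike
solution \cite{witten}, $(a/N)/(AL-B+b)$ at the scale $M$, which is the
asymptotic form of the leading order resolved photon result.

Table 1 indicates the size of the effect. For orientation only, we
evaluated Eq.~(\ref{asym}) with one-loop $A$ and one-loop running. With
$l_h=1/b(M)$, $l_j=l_h-L$ and $l_s=l_h-2L$, one then has
\[
\eta=\frac k2\ln\frac{l_j}{l_s},\qquad
{\cal E}=-\frac k2\Big(l_h\ln\frac{l_h}{l_j}-l_s\ln\frac{l_j}{l_s}\Big)
+\frac{5k}{4}\ln\frac{l_h}{l_s}.
\]
The smallest observable coupling scales as $\Phi^{-1/2}$. It is higher
than the Born estimate by a factor of 1.6 to 2, and higher than the
resolved photon estimate by roughly 10 to 20\%. The conclusion of
Ref.~\cite{dg} that the mass reach approaches $\sqrt s$ survives.

\begin{table}[t]
\centering
\caption{$N\tilde\Phi/a$ for a real photon and a light quark, with
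$M=1$ TeV, $l_h=18.7$ and $k=16/23$. The corresponding value of $1-x$
is about $e^{-L}$.}
\medskip
\begin{tabular}{lcc}\hline
 & $L=3$ & $L=4.6$\\ \hline
Born, with $m=10$ MeV as in Ref.~\cite{cuy} & 17.0 & 13.8\\
Leading order resolved photon, pointlike & 7.3 & 5.1\\
Eq.~(\ref{asym}) & 6.3 & 3.5\\ \hline
\end{tabular}
\end{table}

\section{Leptoquark Identification}

We assume that a peak has been found in the lepton--jet mass and that
it is due to one degenerate BRW multiplet, with only the BRW decay
modes. We take the couplings to be diagonal in the first or second
generation, and make no assumption about their size.

The spin is found from the decay \cite{dg}. The LQ is nearly at rest,
and a vector has $J_z=\pm1$, so the decay angle has
$\langle\cos^2\theta\rangle=1/3$ for a scalar and $2/5$ for a vector.
With real photons there is little more to learn from production at the
kinematic limit. By the helicity rule, the perturbative double spin
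asymmetry is $+1$ for every scalar and $-1$ for every vector, up to
terms of order $(1-x)^2$. This extends the Born result of
Ref.~\cite{cuy} to all orders. The quark charge enters only through the
product $\lambda Q_q$.

A detected spectator gives more. Its momentum fixes $P^2$, and its
charge is opposite to that of the decay lepton. Consider the range
\begin{equation}
\frac{\max(\nu_0^2,m^2,m_\ell^2)}{1-x}\ll P^2<M^2(1-x),
\end{equation}
which extends well above $M_Z^2$ provided $1-x\gg M_Z^2/M^2$. Summing
Eq.~(\ref{tag}) over the production channels $i$, which have distinct
initial helicities or final states and do not interfere, we have
\begin{equation}
\frac{d\sigma}{d\ln P^2}\propto{\cal I}(y)\,\Psi(x,P^2),\qquad
{\cal I}(y)=\sum_iw_i(1+\rho_iy)^2
=1+2\langle\rho\rangle y+\langle\rho^2\rangle y^2 .
\label{shape}
\end{equation}
The weights $w_i$ sum to one and are proportional to $\lambda_i^2Q_i^2$
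times the branching ratio into a charged lepton. The shape of $\Psi$ is
the same for all types and is given by Eqs.~(\ref{tag}) and
(\ref{main}) without any parton distribution. Dividing the measured
spectrum by $\Psi$ and normalizing to $y\to0$ therefore gives
${\cal I}(y)$. The overall coupling and the hard coefficient $C$, which
is model dependent for a vector LQ, both cancel.

The first step is to determine the fermion number. The spectator is an
antilepton with the same helicity as the absorbed parton. If that
parton is a quark the two fields have opposite chiralities, and if it
is an antiquark they have the same chirality. By Eq.~(\ref{rho}), $r_f$
is positive for $e_L$, $u_L$ and $d_L$, and equals $-s_W^2$ for every
right-handed field. It follows that
\begin{equation}
\langle\rho\rangle>0\ \mbox{ for }F=0,\qquad
\langle\rho\rangle<0\ \mbox{ for }F=2,
\label{sign}
\end{equation}
for either spin and for any couplings.

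The size of the interference then gives the type. With $s_W^2=0.231$,
the values of $\rho$ for the quark fields $u_L$, $d_L$ and $q_R$ are
\begin{center}
\begin{tabular}{lrrr}
left-handed spectator field: & $0.786$ & $1.922$ & $-0.350$\\
right-handed spectator field: & $-0.675$ & $-1.650$ & $0.300$
\end{tabular}
\end{center}
The spectator field has the chirality of the lepton that couples to the
LQ when $J=1$, and the opposite chirality when $J=0$. The weights
follow from the BRW couplings. For example, $S_3$ couples to $eu$ with
strength $\lambda$ and branching ratio $1/2$, and to $ed$ with strength
$\sqrt2\lambda$ and branching ratio 1, so its two channels have equal
weight. Table 2 lists the results for the fourteen chiral couplings.

\begin{table}[t]
\centering
\caption{The interference factor of Eq.~(\ref{shape}) for each chiral
coupling. For a muon collider replace $e,u,d$ by $\mu,c,s$.}
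\medskip
\begin{tabular}{lllrr}\hline
Type & Lepton & Quark fields (weights) & $\langle\rho\rangle$ &
${\cal I}(1)$\\ \hline
\multicolumn{5}{c}{Scalars}\\ \hline
$S_1$ & $e_L$ & $u_L$ & $-0.67$ & 0.11\\
$S_3$ & $e_L$ & $u_L,d_L$ (1:1) & $-1.16$ & 0.26\\
$S_1$ or $\tilde S_1$ & $e_R$ & $u_R$ or $d_R$ & $-0.35$ & 0.42\\
$R_2$ or $\tilde R_2$ & $e_L$ & $u_R$ or $d_R$ & $0.30$ & 1.69\\
$R_2$ & $e_R$ & $u_L,d_L$ (4:1) & $1.01$ & 4.26\\ \hline
\multicolumn{5}{c}{Vectors}\\ \hline
$V_2$ & $e_R$ & $u_L,d_L$ (4:1) & $-0.87$ & 0.17\\
$V_2$ or $\tilde V_2$ & $e_L$ & $d_R$ or $u_R$ & $-0.35$ & 0.42\\
$U_1$ or $\tilde U_1$ & $e_R$ & $d_R$ or $u_R$ & $0.30$ & 1.69\\
$U_3$ & $e_L$ & $u_L,d_L$ (16:1) & $0.85$ & 3.50\\
$U_1$ & $e_L$ & $d_L$ & $1.92$ & 8.54\\ \hline
\end{tabular}
\end{table}

For a given spin, any two rows differ in ${\cal I}(1)$ by a factor of
about 1.6 or more, and the row also fixes the lepton chirality. The
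pair $S_3$, $\tilde R_2$, which the asymmetries of Ref.~\cite{dg}
separate up to three quarters of the kinematic limit, differs by a
factor of 6. The pair $U_3$, $\tilde V_2$ differs by a factor of 8.
Neither factor decreases as $x\to1$.

The types $S_1$, $R_2$, $U_1$ and $V_2$ may couple to both lepton
chiralities. In that case $\langle\rho\rangle$ lies strictly between
the smallest and largest $\rho_i$ of their channels. Among the scalars,
$S_1$ lies in $(-0.67,-0.35)$ and $R_2$ in $(0.30,1.92)$. These
intervals are disjoint and exclude $S_3$, $\tilde S_1$ and
$\tilde R_2$. Among the vectors, $V_2$ lies in $(-1.65,-0.35)$ and
$U_1$ in $(0.30,1.92)$, so the only overlap is that of $U_1$ with $U_3$
at $\langle\rho\rangle=0.85$. The variance
$\langle\rho^2\rangle-\langle\rho\rangle^2$ resolves it. For $U_1$ the
variance at this point is $(0.853-0.300)(1.922-0.853)=0.59$, while for
$U_3$ it is $0.07$.

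Thus the spin and ${\cal I}(y)$ determine the BRW type for all
couplings, except in the four rows of Table 2 that have two entries.
When the four types above couple to both chiralities, as in the
classification of Ref.~\cite{dg}, all ten are separated. The exceptions
cannot be removed by any production distribution at this order. The
fields $u_R$ and $d_R$ have the same $r_f$, so the two members of a
pair give identical distributions once $\lambda$ is rescaled by two. If
$\lambda$ is known, for instance from the width, their rates differ by
a factor of four. Otherwise one needs the charge dependent terms of
relative order $1-x$ \cite{cuy}.

Finally we estimate the number of events. At Born level, with
$t=P^2/[M^2(1-x)]$ and massless fermions, Eqs.~(\ref{bornN}) and
(\ref{tag}) invert to
\begin{equation}
\Psi=\frac{\alpha a}{2\pi}(1-x)\int_0^{1-t}\!dv\,
\frac{v(1-t-v)}{(v+t)^2}
=\frac{\alpha a}{2\pi}(1-x)\Big[(1+t)\ln\frac1t-2(1-t)\Big].
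\end{equation}
The integral of the bracket over $\ln t$ from $t_0$ to 1 is
$\frac12\ln^2t_0+(2+t_0)\ln t_0+3(1-t_0)$. Take a scalar with $Q_q=2/3$
and unit branching ratio, $M=9.5$ TeV, $\sqrt s=10$ TeV,
$\alpha=1/128$ and 10 ab$^{-1}$. There are then about $220\lambda^2$
events with $10<P<30$ GeV and $80\lambda^2$ events with $P>200$ GeV,
each to be multiplied by the average of $\cal I$ in the bin. These
numbers are before QCD corrections and cuts. Since
$P^2\simeq ME_\ell\theta_\ell^2/2$ with $E_\ell<E$, the lower bin
requires muon detection down to about 6 mrad, which calls for a
dedicated forward detector \cite{fwd}.

\section{Summary}

We have shown that single leptoquark production at the kinematic limit
factorizes in terms of the functions of radiative $B$ decay, and have
obtained its NLL cross section, Eq.~(\ref{main}), for $e\gamma$,
$e^+e^-$ and $\mu^+\mu^-$ collisions. For a heavy quark or a tagged
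spectator it needs no hadronic input. In the tagged spectrum the sign
of the $\gamma$--$Z$ interference gives the fermion number. Its size,
together with the spin, gives the BRW type up to four twofold
ambiguities that occur only for pure singlet quark couplings. An
unpolarized lepton collider can therefore address, as long as
$1-M^2/s\gg M_Z^2/M^2$, a question for which a polarized $e\gamma$
collider had been proposed. We have not included terms of relative
order $1-x$, the LQ width, detector effects, or electroweak
corrections. The last are sizeable at multi-TeV energies and will be
needed to separate the closest entries of Table 2 in practice.

\end{document}
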